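# Local asymptotic normality and efficient estimation for degenerate diffusions of any depth, without a balance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe, at times $0,h,\dots,nh$, an ergodic diffusion in which noise enters one block of coordinates and reaches $m$ further blocks through the drift. We prove local asymptotic normality of the exact likelihood for all drift and diffusion parameters jointly, compute the Fisher information for every $m$, and construct an efficient estimator that needs no initial estimator. Under a stability condition that allows superlinear drifts, the only sampling requirements are $h\to0$ and $nh\to\infty$. The stability condition can be dropped when $h$ decays polynomially in $n$.

## 1. Introduction

Let $m\ge0$ and write $z=(z^0,\dots,z^m)\in\mathbb R^{d_0}\times\dots\times\mathbb R^{d_m}=\mathbb R^d$. Consider

$$
\begin{aligned}
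dZ^0_t&=b_0(Z_t,\beta_0)\,dt+B(Z_t,\sigma)\,dW_t,\\
dZ^k_t&=b_k(Z^{k-1}_t,\dots,Z^m_t,\beta_k)\,dt,\qquad 1\le k\le m,
\end{aligned}\tag{1}
$$

where $W$ is a multidimensional Brownian motion. We call $m$ the *depth*. The parameter $\theta=(\sigma,\beta_0,\dots,\beta_m)$ is estimated from $Z_0,Z_h,\dots,Z_{nh}$, where

$$h=h_n\to0,\qquad nh\to\infty.\tag{2}$$

A *balance condition* is a further requirement that $h$ decrease fast enough with $n$.

### Previous results

Gloter and Yoshida [5] proved joint asymptotic normality of quasi-likelihood estimators for $m=1$; see also [6]. They left efficiency open, noting that it requires local asymptotic normality (LAN) of the exact likelihood. Later work weakened their balance condition and reached $m=2$. The strongest result I know is that of Iguchi and Beskos [8].

| Work | Depth | Balance condition | Conclusion |
|---|---|---|---|
| Gloter–Yoshida [5] | 1 | $nh^2\to0$ | asymptotic normality |
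| Iguchi–Beskos–Graham [9] | 1 | $nh^3\to0$ | asymptotic normality |
| Iguchi–Beskos–Graham [10] | 2 | $nh^2\to0$ | asymptotic normality |
| Iguchi–Beskos [8] | 1, 2 | $nh^p\to0$, $p$ fixed | asymptotic normality |
| This paper | any | none, under a stability condition | LAN and efficiency |

In [8], both the contrast and the required smoothness depend on $p$.

In the elliptic case $m=0$, Gobet [7] proved LAN under (2). For recent efficiency results in that case, see Sørensen [17] and Nguyen [13]. For integrated and degenerate diffusions, Gloter and Gobet [4] and Fukasawa and Ogihara [3] proved local asymptotic mixed normality for the diffusion parameter on a fixed time interval. I know of no LAN theorem covering the drift parameters of (1) for $m\ge1$.

### What is new

1. **LAN for the full parameter.** For $m=1$ this answers the efficiency question of [5]: their estimators are efficient.
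2. **No balance condition.** One estimator is efficient however slowly $h$ tends to zero, for example when $h=1/\log n$. Four derivatives of the coefficients suffice for every design and depth.
3. **Arbitrary depth, with explicit information.** From $m=3$ on, the information is in general no longer block diagonal.

## 2. Results

Let $\Theta$ be bounded, open and convex, with true value $\theta^*\in\Theta$. Some parameter blocks may be empty. The law of $Z_0$ does not depend on $\theta$. Write $b=(b_0,\dots,b_m)$, let $\mathcal L_\theta$ be the generator, and let $\nabla$ be the derivative in the state variable. Put

$$
J_k=\frac{\partial b_k}{\partial z^{k-1}},\quad J_{k:i}=J_k\cdots J_{i+1},\quad J_{k:k}=I,\quad G_k=J_{k:0}B,\quad V_k=G_kG_k^\top .
$$

**(A1)** The functions $b,B$ are $C^4$ on $\mathbb R^d$ times a neighbourhood of $\bar\Theta$, and each $V_k$ is invertible. The derivatives of order $0$ to $4$ and the matrices $V_k^{-1}$ have polynomial growth in $z$, uniformly on $\bar\Theta$.

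**(A2)** Under $\theta^*$ the solution exists for all times and $\sup_tE|Z_t|^p<\infty$ for all $p$. There is a probability measure $\nu$ such that $T^{-1}\int_0^Tf(Z_t)dt\to\nu(f)$ in probability for bounded continuous $f$.

**(A3)** There is $c_0>0$ such that, for all $\theta\in\bar\Theta$ and all $k$,

$$
\nu\big(|V_0(\cdot,\sigma)-V_0(\cdot,\sigma^*)|^2\big)\ge c_0|\sigma-\sigma^*|^2,\qquad
\nu\big(|b_k(\cdot,\beta_k)-b_k(\cdot,\beta_k^*)|^2\big)\ge c_0|\beta_k-\beta_k^*|^2 .
$$

These assumptions are of the same kind as those of [5]. They are stronger in three technical respects: joint $C^4$ smoothness, convexity of $\Theta$, and polynomial bounds on $V_k^{-1}$ in place of moment bounds.

Define

$$\kappa(z,\theta)=\Big(\sup_{|y|=1}y^\top\nabla b(z,\theta)\,y\Big)_++|\nabla B(z,\sigma)|^2 .$$

We also assume **any one** of the following three conditions.

**(S1)** $\kappa$ is bounded.

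**(S2)** There are $C^2$ functions $U_\theta\ge1$, a continuous function $U\ge\sup_\theta U_\theta$ of polynomial growth, and $K,c>0$, such that $\sup_tE_{\theta^*}e^{cU(Z_t)}<\infty$ and, for all $z,\theta$,

$$
|z|\le KU_\theta^K,\qquad \kappa\le KU_\theta,\qquad \mathcal L_\theta U_\theta\le KU_\theta,\qquad |B^\top\nabla_{z^0}U_\theta|^2\le KU_\theta .
$$

**(P)** $nh^{p_0}\to0$ for some $p_0$.

Conditions (S1) and (S2) do not restrict the design. The FitzHugh–Nagumo model satisfies (S1). The stationary kinetic Langevin equation with a quartic confining potential satisfies (S2), with $U_\theta$ the energy plus a constant. Condition (P) imposes nothing further on the coefficients. Under (P) the solution may explode for $\theta\ne\theta^*$, in which case we use a cemetery state.

### Rates and information

Let

$$
\rho_h=\operatorname{diag}(I,\ h^{-1/2}I,\ h^{1/2}I,\dots,h^{m-1/2}I),\qquad r_n=n^{-1/2}\rho_h .
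$$

Thus $\sigma$ has rate $n^{-1/2}$ and $\beta_k$ has rate $n^{-1/2}h^{k-1/2}$. Set $c_{00}=1$,

$$
c_{ki}=2\sqrt{2k+1}\,\frac{(k+i-1)!}{(i-1)!\,(k-i+1)!}\qquad(1\le i\le k,\ k-i\text{ even}),
$$

and $c_{ki}=0$ otherwise. For $u=(u_\sigma,u_0,\dots,u_m)$, define the symmetric matrix $\Gamma$ by

$$
u^\top\Gamma u=\sum_{k=0}^m\int\bigg\{\frac12\operatorname{tr}\Big[\big(V_k^{-1}\partial_\sigma V_k[u_\sigma]\big)^2\Big]
+\Big|V_k^{-1/2}\sum_{i=0}^kc_{ki}J_{k:i}\,\partial_{\beta_i}b_i\,u_i\Big|^2\bigg\}d\nu,\tag{3}
$$

with all functions evaluated at $\theta^*$. Let $P^n_\theta$ be the law of the observations.

**Theorem 1 (LAN).** *Assume (2), (A1)–(A3), and one of (S1), (S2), (P). Then $\Gamma$ is positive definite. There are statistics $\Delta_n\Rightarrow\mathcal N(0,\Gamma)$ under $\theta^*$ such that, for every bounded sequence $u_n$,*

$$
\log\frac{dP^n_{\theta^*+r_nu_n}}{dP^n_{\theta^*}}=u_n^\top\Delta_n-\frac12u_n^\top\Gamma u_n+o_P(1).
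$$

### The estimator

Let $T_h=\operatorname{diag}(h^{k+1/2}I_{d_k})_{k=0}^m$. Let $\mu(z,\theta)$ and $\Sigma(z,\theta)$ be the mean and covariance of $T_h^{-1}Z_h$ given $Z_0=z$. In case (P), compute them for the process stopped on leaving the unit ball around $z$. With $z_j=Z_{jh}$ and $x_j=T_h^{-1}z_j$, put

$$
\mathbb H_n(\theta)=-\frac12\sum_{j=1}^n\Big\{(x_j-\mu)^\top\Sigma^{-1}(x_j-\mu)+\log\det\Sigma\Big\},\tag{4}
$$

where $\mu,\Sigma$ are evaluated at $(z_{j-1},\theta)$. Set $\mathbb H_n=-\infty$ if one of these covariance matrices is not positive definite.

**Theorem 2 (efficient estimation).** *Under the assumptions of Theorem 1, let $\hat\theta_n\in\bar\Theta$ satisfy $\mathbb H_n(\hat\theta_n)\ge\sup_{\bar\Theta}\mathbb H_n-o_P(1)$. Then*

$$r_n^{-1}(\hat\theta_n-\theta^*)=\Gamma^{-1}\Delta_n+o_P(1)\ \Rightarrow\ \mathcal N(0,\Gamma^{-1}).$$

*The same holds if $\mu$ and $\Sigma$ are replaced by approximations, symmetric in the case of $\Sigma$, with error at most $\varepsilon_n(1+|z|)^C$ uniformly in $\theta$, where $n\varepsilon_n\to0$.*

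The exact moments generally have no closed form, which is why we allow approximations. The proof shows that it suffices to maximize over a grid of mesh $o(n^{-1/2}h^m)$.

By Le Cam's third lemma, $r_n^{-1}(\hat\theta_n-\theta^*)-u_n\Rightarrow\mathcal N(0,\Gamma^{-1})$ under $\theta^*+r_nu_n$, for bounded $u_n$. By the Hájek–Le Cam theorem [18, §3.11], Theorem 1 gives, for all estimators $\tilde\theta_n$ and every bounded continuous bowl-shaped loss $l$,

$$
\lim_{L\to\infty}\liminf_n\sup_{|u|\le L}E_{\theta^*+r_nu}\,l\big(r_n^{-1}(\tilde\theta_n-\theta^*)-u\big)\ \ge\ \int l\,d\mathcal N(0,\Gamma^{-1}).
$$

So $\hat\theta_n$ is regular and attains this bound.

For $m\le2$, formula (3) is block diagonal, with drift constants $c_{kk}^2=1,12,720$. For $m=1$ it is the matrix of [5]. For $m=3$, scalar blocks, and $B=J_k=\partial_{\beta_k}b_k=1$, the $(\beta_1,\beta_3)$ block is

$$\begin{pmatrix}40&1680\\1680&100800\end{pmatrix}.$$

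Here, not knowing $\beta_3$ raises the optimal variance for $\beta_1$ from $1/40$ to $1/12$.

### Methods and credit

Representing the score by Malliavin calculus is due to Gobet [7]. Combining it with $L^2$ regularity of root densities [11] follows [3]. Using exact conditional moments comes from martingale estimating functions [1, 17], and the Sobolev bound on random fields follows [5, 19]. Lyapunov conditions like (S2) appear in [2], and transferring LAN between nearby models is in the spirit of [15].

The main additional ingredients are:

- derivative bounds graded along the chain (Lemmas 4 and 5);
- a double integration by parts (Lemma 7), which avoids the assumption in [3, (B3)] that the parameter derivative of the Gaussian approximation is a linear function of that approximation;
- a global lower bound (17), which gives all $m+2$ rates at once.

## 3. Estimates for one transition

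To treat the three cases together, we let the coefficients depend on the starting point. For each $z$, take coefficients $(b^z,B^z)$ of the form (1), of class $C^3$ in $(x,\theta)$, that agree with $(b,B)$ for $x$ near $z$. Under (S1) or (S2) they will simply be $(b,B)$. In Sections 3 and 4, $Z$ is the solution started at $z$ with these coefficients, and we drop the superscript $z$.

Fix a continuous function $U\ge1$. A *weight* is a function

$$w_h(z)=C(1+|z|)^Ce^{ChU(z)} .$$

We write $F=O(a)$ if, for every $p<\infty$, there are a weight and $h_p>0$ such that $\|F\|_{L^p}\le a\,w_h(z)$. This must hold for all $h\le h_p$, all $z$, all $\theta\in\bar\Theta$, and all time arguments in $[0,h]$. We write $O_r(a)$ for the same bound in the Malliavin space $\mathbb D^{r,p}$. These orders multiply, by Hölder's inequality. Only finitely many exponents $p$ are used in the end, and $h$ is always taken small enough for them.

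We work under two hypotheses, verified in Section 7.

**(H1)** The derivatives of the coefficients of order $0$ to $3$, and the $V_k^{-1}$, are bounded at $(x,\theta)$ by $C(1+|z|+|x|)^C$.

**(H2)** There is no explosion, $\sup_{t\le h}|Z_t|=O(1)$, and $\exp\int_0^h\kappa(Z_t,\theta)dt=O(1)$.

The Burkholder–Davis–Gundy (BDG) inequality then gives $Z_t-Z_s=O(|t-s|^{1/2})$. Let $\bar B_e\in\mathbb R^d$ be the $e$-th column of $B$, extended by zeros.

**Lemma 3.** *Suppose that on $[s,h]$*

$$dY_t=(\nabla b(Z_t)Y_t+f_t)\,dt+\sum_e(\nabla\bar B_e(Z_t)Y_t+g_{e,t})\,dW^e_t,\tag{5}$$

*with $Y_s=O(a)$, $f_t=O(a/h)$ and $g_t=O(a/\sqrt h)$. Then $\sup_{s\le t\le h}|Y_t|=O(a)$.*

*Proof.* For $p\ge2$, Itô's formula and Young's inequality bound the drift of $|Y|^p$ by

$$C_p(\kappa+h^{-1})|Y|^p+C_ph^{-1}\big(|hf|^p+|\sqrt h\,g|^p\big).$$

Put $\Lambda_t=C_p\int_s^t(\kappa+h^{-1})dr$. Localization and Fatou's lemma give $E[e^{-\Lambda_t}|Y_t|^p]=O(a^p)$. By Cauchy–Schwarz and (H2), $E|Y_t|^{p/2}=O(a^{p/2})$. Thus $Y_t=O(a)$. Inserting this bound in (5) and using BDG bounds the supremum. ∎

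A *letter* is a component of the Malliavin derivative $D_s$ or a partial derivative in $\theta$. A *word* $\mathcal D$ is a composition of one or two letters, or of three Malliavin derivatives. Define $\mathcal DZ$ initially as the solution of the formally differentiated equation.

**Lemma 4.** *The following bounds hold, also with the supremum over $t\le h$ inside the norm.*

- (a) *If $\mathcal D$ contains a $D_s$, then $\mathcal DZ^k_t=O(h^k)$.*
- (b) *If $\mathcal D$ contains a $\partial_\sigma$ and no $D_s$, then $\mathcal DZ^k_t=O(h^{k+1/2})$.*
- (c) *If $\mathcal D$ contains a $\partial_{\beta_i}$, then $\mathcal DZ^k_t=O(h^{1+(k-i)_+})$.*

*Moreover, $Z_h\in\mathbb D^{3,p}$, the map $\theta\mapsto Z_h$ is $C^2$ in $L^p$, $\partial_\theta Z_h\in\mathbb D^{1,p}$, and the true derivatives equal the formal ones.*

*Proof. Step 1: crude bounds.* The process $Y=\mathcal DZ$ solves (5). Here $s$ is the largest Malliavin time in $\mathcal D$, and $Y_s$ is obtained by applying the remaining letters to $\bar B_e(Z_s,\sigma)$. If there is no Malliavin letter, then $s=0$ and $Y_0=0$.

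The terms $Y_s,f,g$ are polynomials in shorter derivatives of $Z$, with coefficients that are $O(1)$. Induction on the length and Lemma 3 give $\mathcal DZ=O(1)$. If there is no Malliavin letter, they give $\mathcal DZ=O(h^{1/2})$.

Suppose $\mathcal D$ contains $\partial_{\beta_i}$. Since $B$ does not depend on $\beta_i$, each term of $g$ and $Y_s$ has as a factor a shorter derivative of $Z$ containing this letter. Induction and Lemma 3 with $a=h$ give $\mathcal DZ=O(h)$.

*Step 2: propagation along the chain.* Fix a letter and $k\ge1$, with $k>i$ if the letter is a $\partial_{\beta_i}$. Suppose $\mathcal DZ^l=O(a)$ for all $l\ge k-1$ and all words containing that letter. For $l\ge k$,

$$\mathcal DZ^l_t=\int_0^t\mathcal D\big[b_l(Z^{l-1}_r,\dots,Z^m_r,\beta_l)\big]dr .$$

The fixed letter acts on $b_l$ only through its state arguments. Hence every term of the integrand has a factor $O(a)$, and $\mathcal DZ^l=O(ah)$. Iterating from Step 1 proves (a) and (c). The same argument among words without Malliavin letters proves (b).

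*Step 3: identification.* Let $Z^R$ solve the equation with coefficients multiplied by a smooth compactly supported function equal to $1$ on $\{|x|\le R\}$. For $Z^R$ the differentiability statements are classical, and differentiability in $\theta$ also holds pathwise [12, §4.6], [14, §2.2].

Put $M_R=\sup_{t\le h}|Z^R_t|$. On $\{M_R<R\}$, the process $Z^R$ and its derivatives agree with $Z$ and its formal derivatives. Let $\psi_R=\psi(M_R-R)$, where $\psi$ is smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.

For $\partial=D$ or $\partial_\theta$ we have $|\partial M_R|\le\sup_t|\partial Z^R_t|$. For $D$, approximate by finite maxima as in [14, Proposition 2.1.10]. For $\partial_\theta$, use that $M_R$ is Lipschitz along segments. Therefore

$$|\partial\psi_R|\le C\sup_t|\partial Z_t|\;\mathbf 1\{\sup_t|Z_t|\ge R-2\}.$$

Let $F$ be $Z_h$ or one of its formal derivatives, such that $\partial F$ corresponds to a word. Then $\partial(\psi_RF^R)=\psi_R\,\partial F+F\,\partial\psi_R$. By Step 1 and (H2), $\psi_RF^R\to F$ and $\partial(\psi_RF^R)\to\partial F$ in $L^p$, uniformly in $\theta$.

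For $\partial=D$, closedness of $D$ finishes the proof. For $\partial_\theta$, pass to the limit in the fundamental theorem of calculus along segments. The formal $\theta$-derivatives are $L^p$-continuous, since each is a uniform limit of the corresponding continuous maps $\psi_R\,\partial F^R$. ∎

**Lemma 5.** *For $0\le s\le t\le h$,*

$$
\begin{aligned}
D_sZ^k_t&=G_k(Z_s)\tfrac{(t-s)^k}{k!}+O\big((t-s)^{k+1/2}\big),\\
\partial_\sigma Z^k_t&=\partial_\sigma G_k(z)\int_0^t\tfrac{(t-r)^k}{k!}\,dW_r+O(h^{k+1}),\\
D_s\partial_\sigma Z^k_t&=\partial_\sigma G_k(z)\tfrac{(t-s)^k}{k!}+O(h^{k+1/2}),\\
\partial_{\beta_i}Z^k_t&=(J_{k:i}\partial_{\beta_i}b_i)(z)\tfrac{t^{k-i+1}}{(k-i+1)!}+O(h^{k-i+3/2})\qquad(k\ge i).
\end{aligned}
$$

*Proof.* Step 2 above, with integration over $[s,t]$, gives $D_sZ^k_t=O((t-s)^k)$. The base cases are $k=0$ in the first three lines and $k=i$ in the last. They follow from the differentiated equations, Step 1 and BDG.

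Above the base level, each of the four processes satisfies

$$\frac{d}{dt}Y^k_t=J_k(Z_t)Y^{k-1}_t+\sum_{l\ge k}\partial_{z^l}b_k(Z_t)Y^l_t$$

with zero initial value. In the third line there is also the term $\nabla^2b_k[D_sZ_t,\partial_\sigma Z_t]=O(h^{k-1/2})$, whose integral is of the stated error order.

By Lemma 4, the sum over $l\ge k$ has order $h$ relative to the first term. Replacing $J_k(Z_t)$ by $J_k(z)$ has relative cost $h^{1/2}$. In the first line, freeze $J_k$ at $Z_s$ and read $t-s$ for $h$. Integration and $G_k=J_kG_{k-1}$ complete the induction, since $J_k$ does not depend on $\sigma$. ∎

Put $X=T_h^{-1}Z_h$, $\mu=EX$, $\xi=X-\mu$ and $\Sigma=E\xi\xi^\top$. Let $\gamma$ be the Malliavin covariance matrix of $X$. A dot denotes the scaled derivative

$$\dot F[v]=\partial_\theta F[\rho_hv],\qquad v=(v_\sigma,v_\beta).$$

Define a Gaussian vector $N$, its covariance $S$, and a block lower triangular matrix $A$ by

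$$
N^k=\frac{G_k(z)}{h^{k+1/2}}\int_0^h\frac{(h-s)^k}{k!}dW_s,\qquad
S_{kl}=\frac{G_kG_l^\top}{k!\,l!\,(k+l+1)},\qquad
A_{ki}=\frac{J_{k:i}\,\partial_{\beta_i}b_i}{(k-i+1)!}\quad(k\ge i).
$$

Linear independence of the monomials gives

$$y^\top Sy=\int_0^1\Big|\sum_kG_k^\top y^k\,\frac{t^k}{k!}\Big|^2dt\ge c\sum_k(y^k)^\top V_ky^k ,$$

with $c>0$ depending only on $m$. So $S^{-1}$ has polynomial growth.

**Lemma 6.** *For $|v|\le1$,*

$$\xi=N+O_3(h^{1/2}),\qquad \dot X[v]=Av_\beta+\partial_\sigma N[v_\sigma]+O_1(h^{1/2}),\tag{6}$$

$$\partial_\theta\xi=O(1),\qquad\partial_\theta\dot X=O(1),\qquad\gamma^{-1}=S^{-1}+O_2(h^{1/2}).\tag{7}$$

*Proof.* A kernel on $[0,h]^r$ that is pointwise $O(a)$ has $L^2$ norm $O(ah^{r/2})$. Lemmas 4 and 5 therefore give

$$DX-DN=O(h^{1/2}),\quad D^2X=O(h^{1/2}),\quad D^3X=O(h),\quad D\partial_\theta X=O(1).$$

The Poincaré inequality $\|F-EF\|_p\le C_p\|DF\|_p$ yields both assertions about $\xi$.

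For the $\sigma$-part of $\dot X$, use the second and third lines of Lemma 5. The $\beta_i$-part of $\dot X^k$ is $h^{i-k-1}\partial_{\beta_i}Z^k_h$. It equals $A_{ki}+O(h^{1/2})$ if $k\ge i$, and it is $O(h)$ if $k<i$. By Lemma 4(c), its Malliavin derivative is pointwise $O(1)$, hence $O(h^{1/2})$ in norm. This proves (6). Lemma 4(b),(c) give $\partial_\theta\dot X=O(1)$.

To bound $\gamma^{-1}$ we use the classical device of keeping only a short final time interval; compare [16]. For $0<\eta\le1$, the first line of Lemma 5 gives

$$
\gamma_\eta:=T_{\eta h}^{-1}\int_{h-\eta h}^hD_sZ_h(D_sZ_h)^\top ds\;T_{\eta h}^{-1}=S(Z_h)+O(\eta^{1/2}).
$$

Also $\gamma\ge T_\eta\gamma_\eta T_\eta$, so $\lambda_{\min}(\gamma)\ge\eta^{2m+1}\lambda_{\min}(\gamma_\eta)$. Thus, for every $p$,

$$
\begin{aligned}
P\big(\lambda_{\min}(\gamma)<\eta^{2m+5/4}\big)
&\le P\big(\lambda_{\min}(S(Z_h))<2\eta^{1/4}\big)+P\big(|\gamma_\eta-S(Z_h)|>\eta^{1/4}\big)\\
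&=O(\eta^{p/4}).
\end{aligned}
$$

Hence $\gamma^{-1}=O(1)$. By (6), $\gamma=S+O_2(h^{1/2})$. The formula $D\gamma^{-1}=-\gamma^{-1}(D\gamma)\gamma^{-1}$ gives $\gamma^{-1}=O_2(1)$. Finally, use $\gamma^{-1}-S^{-1}=\gamma^{-1}(S-\gamma)S^{-1}$. ∎

## 4. Expansion of the transition density

Since $\gamma$ is invertible, $X$ has a Lebesgue density $q_\theta$ [14, §2.1]. Let $\delta$ be the Skorokhod integral. For scalar coordinates $\alpha,\alpha'\in\{1,\dots,d\}$, put

$$I_\alpha(F)=\delta\Big(F\sum_{\alpha'}(\gamma^{-1})_{\alpha\alpha'}DX_{\alpha'}\Big).$$

Duality and the chain rule give

$$E[\partial_\alpha f(X)F]=E[f(X)I_\alpha(F)]\tag{8}$$

for smooth $f$ with bounded gradient.

Define $I^0_\alpha$ in the same way from $N$ and $S$. By Meyer's inequality, $\delta$ maps $\mathbb D^{r,p}$ boundedly into $\mathbb D^{r-1,p}$, with a constant independent of $h$ [14, §1.5]. With Lemma 6, this shows that for $r\in\{1,2\}$ and $F^0=O_r(1)$,

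$$F=F^0+O_r(h^{1/2})\quad\Longrightarrow\quad I_\alpha(F)=I^0_\alpha(F^0)+O_{r-1}(h^{1/2}).\tag{9}$$

Direct calculation gives

$$I^0_\alpha(1)=(S^{-1}N)_\alpha,\qquad I^0_\alpha(I^0_{\alpha'}(1))=\big(S^{-1}(NN^\top-S)S^{-1}\big)_{\alpha\alpha'} .\tag{10}$$

For a unit vector $y$, (8) gives $1=E[(y^\top\xi)\sum_\alpha y_\alpha I_\alpha(1)]$. By Cauchy–Schwarz, $\Sigma^{-1}=O(1)$. Since $\dot\mu=E\dot X$ and $\dot\Sigma=E[\dot X\xi^\top+\xi\dot X^\top]$, Lemma 6 yields, for $|v|\le1$,

$$
\begin{gathered}
\Sigma=S+O(h^{1/2}),\quad\dot\mu[v]=Av_\beta+O(h^{1/2}),\quad\dot\Sigma[v]=\partial_\sigma S[v_\sigma]+O(h^{1/2}),\\
\Sigma^{-1},\ \partial_\theta\Sigma,\ \partial_\theta\dot\mu,\ \partial_\theta\dot\Sigma=O(1).
\end{gathered}\tag{11}
$$

Define the Gaussian quasi-score and its limiting form:

$$
\begin{aligned}
\ell_\theta(x)[v]&=\dot\mu[v]^\top\Sigma^{-1}(x-\mu)+\tfrac12\operatorname{tr}\Big(\Sigma^{-1}\dot\Sigma[v]\Sigma^{-1}\big((x-\mu)(x-\mu)^\top-\Sigma\big)\Big),\\
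\ell^0[v]&=(Av_\beta)^\top S^{-1}N+\tfrac12\operatorname{tr}\Big(S^{-1}\partial_\sigma S[v_\sigma]S^{-1}(NN^\top-S)\Big).
\end{aligned}
$$

By (6) and (11),

$$E\,\ell_\theta(X)=E\,\ell^0=0,\qquad\ell_\theta(X)=\ell^0+O(h^{1/2}).\tag{12}$$

**Lemma 7.** *There is a random variable $\Psi_\theta[v]=\ell_\theta(X)[v]+O(h^{1/2}|v|)$ such that, for all $f\in C_c^\infty$,*

$$\partial_\theta Ef(X)[\rho_hv]=E\big[f(X)\Psi_\theta[v]\big].$$

*Proof.* By linearity, assume $|v|\le1$. Put $R=\partial_\sigma N[v_\sigma]$. Each $R_\alpha$ is a Wiener integral, so $R_\alpha=\delta(DR_\alpha)$ and

$$E[\partial_\alpha f(X)R_\alpha]=\sum_{\alpha'}E\big[\partial_{\alpha'}\partial_\alpha f(X)\,\langle DX_{\alpha'},DR_\alpha\rangle\big].$$

The derivative in the statement is $E[\nabla f(X)\cdot\dot X[v]]$. By (8), the required identity holds with

$$
\Psi_\theta[v]=\sum_\alpha I_\alpha\big(\dot X_\alpha[v]-R_\alpha\big)+\sum_{\alpha,\alpha'}I_\alpha\Big(I_{\alpha'}\big(\langle DX_{\alpha'},DR_\alpha\rangle\big)\Big).
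$$

By (6),

$$\dot X[v]-R=Av_\beta+O_1(h^{1/2}),\qquad\langle DX_{\alpha'},DR_\alpha\rangle=E[R_\alpha N_{\alpha'}]+O_2(h^{1/2}).$$

The symmetric part of $E[RN^\top]$ is $\frac12\partial_\sigma S[v_\sigma]$. So (9) and (10) give $\Psi_\theta[v]=\ell^0[v]+O(h^{1/2})$. Now use (12). ∎

**Proposition 8.** *Let $\theta_0$ and $\theta_1=\theta_0+\rho_hv$ belong to $\Theta$, with $|v|\le1$. Then, in the norm of $L^2(dx)$,*

$$
\Big\|\sqrt{q_{\theta_1}}-\sqrt{q_{\theta_0}}-\tfrac12\ell_{\theta_0}[v]\sqrt{q_{\theta_0}}\Big\|=O\Big(|v|\big(h^{1/2}+|v|^{1/2}+|\theta_1-\theta_0|\big)\Big).
$$

*Proof.* Write $\theta_s=\theta_0+s\rho_hv$, $q_s=q_{\theta_s}$ and $\ell=\ell_{\theta_0}[v]$. Let

$$g_s(x)=E\big[\Psi_{\theta_s}[v]\mid X(\theta_s)=x\big].$$

The integrals of $q_s$ and $g_sq_s$ against test functions are continuous in $s$, so we may choose jointly measurable versions. Lemma 7 gives $q_s=q_0+\int_0^sg_tq_t\,dt$ in $L^1$. Use the right side as the version of $q_s$. Then, for almost every $x$, the function $s\mapsto q_s(x)$ is nonnegative and absolutely continuous.

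The derivative of $\sqrt{q_s+\epsilon}$ in $s$ is dominated by $\frac12|g_s|\sqrt{q_s}$. This is integrable in $s$ for almost every $x$, because $\int g_s^2q_s\,dx=O(|v|^2)$. Letting $\epsilon\to0$ gives

$$\sqrt{q_s}-\sqrt{q_0}=\frac12\int_0^sg_t\sqrt{q_t}\,dt.\tag{13}$$

In particular, $\|\sqrt{q_s}-\sqrt{q_0}\|=O(|v|)$.

By (11), between $\theta_0$ and $\theta_s$ the mean $\mu$ changes by $O(|v|)$, while $\Sigma,\Sigma^{-1},\dot\mu,\dot\Sigma$ change by $O(|\theta_1-\theta_0|)$. Conditional Jensen and Lemma 7 give

$$
\|(g_s-\ell)\sqrt{q_s}\|\le\big\|\Psi_{\theta_s}[v]-\ell(X(\theta_s))\big\|_{L^2(P)}=O\big(|v|(h^{1/2}+|v|+|\theta_1-\theta_0|)\big).
$$

Also $\int\ell^4q_s\,dx=O(|v|^4)$, so

$$\|\ell(\sqrt{q_s}-\sqrt{q_0})\|^2\le\|\ell^2(\sqrt{q_s}-\sqrt{q_0})\|\,\|\sqrt{q_s}-\sqrt{q_0}\|=O(|v|^3).$$

Insert these two estimates in (13). ∎

**Lemma 9.** *At $\theta^*$ we have $\int E(\ell^0[u])^2\,d\nu=u^\top\Gamma u$, and $\Gamma$ is positive definite.*

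*Proof.* Since $N$ is Gaussian,

$$E(\ell^0[u])^2=(Au_\beta)^\top S^{-1}Au_\beta+\tfrac12\operatorname{tr}\big[(S^{-1}\partial_\sigma S[u_\sigma])^2\big].\tag{14}$$

Let $e_k(t)=\sum_{l\le k}\pi_{kl}t^l/l!$ be the orthonormal Legendre polynomials on $[0,1]$. Let $\Pi$ be block lower triangular with blocks $\Pi_{kl}=\pi_{kl}J_{k:l}$. It is invertible and does not depend on $\sigma$. We have

$$(\Pi N)^k=G_k\,h^{-1/2}\int_0^he_k(1-s/h)\,dW_s,$$

so $\Pi S\Pi^\top=\operatorname{diag}(V_0,\dots,V_m)$. Moreover,

$$
(\Pi A)_{ki}=\Big(\sum_{l=i}^k\frac{\pi_{kl}}{(l-i+1)!}\Big)J_{k:i}\partial_{\beta_i}b_i=\Big(\int_0^1e_k^{(i)}(t)\,dt\Big)J_{k:i}\partial_{\beta_i}b_i .
$$

For $i=0$ the integral is $\mathbf 1_{k=0}$. For $i\ge1$ it equals $c_{ki}$, by the endpoint values

$$e_k^{(j)}(1)=\sqrt{2k+1}\,\frac{(k+j)!}{j!\,(k-j)!},\qquad e_k^{(j)}(0)=(-1)^{k-j}e_k^{(j)}(1).$$

Substitution in (14) gives (3).

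If $u^\top\Gamma u=0$, then (14) gives $Au_\beta=0$ and $\partial_\sigma V_0[u_\sigma]=0$, $\nu$-almost everywhere. Letting $\theta\to\theta^*$ in (A3) shows that $\partial_\sigma V_0$ and each $\partial_{\beta_k}b_k$ are injective as maps into $L^2(\nu)$. The matrix $A$ is triangular with diagonal blocks $\partial_{\beta_k}b_k$. Hence $u=0$. ∎

## 5. Local asymptotic normality

Build a Markov chain from the transitions of Section 3. Let $z_0=Z_0$, and obtain $z_j$ by running the equation with starting point $z_{j-1}$, using the increments of $W$ on $[(j-1)h,jh]$. Under (S1) or (S2), this is the observed chain. Let $x_j=T_h^{-1}z_j$, and let $E_j$ denote conditional expectation given the past up to time $jh$.

In this section and the next, we prove both theorems for this chain. We use one more hypothesis, also verified in Section 7.

**(H3)** Under $\theta^*$, $n^{-1}\sum_jw_h(z_{j-1})=O_P(1)$ for every weight. Also, $n^{-1}\sum_jf(z_{j-1})\to\nu(f)$ in probability for every continuous $f$ of polynomial growth.

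We use two consequences of Lenglart's inequality.

- If $a_j\ge0$ are adapted and $\sum E_{j-1}a_j$ is $o_P(1)$, or $O_P(1)$, then so is $\sum a_j$.
- If $E_{j-1}a_j=0$ and $\sum E_{j-1}a_j^2=o_P(1)$, then $\sum a_j=o_P(1)$.

Let $\ell_j=\ell_{\theta^*}(x_j)$, computed with starting point $z_{j-1}$, and define $\ell^0_j$ likewise. Put $\Delta_n=n^{-1/2}\sum_j\ell_j$. By (12), Lemma 9 and (H3),

$$E_{j-1}\ell_j=0,\qquad\frac1n\sum_jE_{j-1}\ell_j\ell_j^\top\to\Gamma,\qquad\frac1{n^2}\sum_jE_{j-1}|\ell_j|^4\to0$$

in probability. The martingale central limit theorem and (12) give

$$\Delta_n=n^{-1/2}\sum_j\ell_j^0+o_P(1)\ \Rightarrow\ \mathcal N(0,\Gamma).\tag{15}$$

Fix a bounded sequence $u_n$, and put $g_n=u_n^\top\Gamma u_n$ and $\lambda_j=n^{-1/2}\ell_j[u_n]$. The same moment bounds give $\sum\lambda_j^2=g_n+o_P(1)$ and $\max_j|\lambda_j|=o_P(1)$.

Let $q_j$ and $q'_j$ be the conditional densities of $x_j$ under $\theta^*$ and $\theta^*+r_nu_n$. Apply Proposition 8 with $v=n^{-1/2}u_n$. Since $|r_nu_n|\le C(nh)^{-1/2}\to0$, (H3) gives

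$$\sum_j\Big\|\sqrt{q_j'}-\sqrt{q_j}-\tfrac12n^{-1/2}\ell_{\theta^*}[u_n]\sqrt{q_j}\Big\|^2=o_P(1).$$

Write

$$Y_j=\sqrt{q'_j/q_j}\,(x_j)-1=\tfrac12\lambda_j+R_j.$$

Then $\sum E_{j-1}R_j^2=o_P(1)$. For the conditional means we have an exact identity:

$$\sum_jE_{j-1}R_j=\sum_jE_{j-1}Y_j=-\frac12\sum_j\Big\|\sqrt{q_j'}-\sqrt{q_j}\Big\|^2=-\frac{g_n}8+o_P(1).$$

This identity prevents the one-step errors from accumulating, so no balance condition arises. It follows that

$$\sum_jY_j=\tfrac12u_n^\top\Delta_n-\tfrac18g_n+o_P(1),\qquad\sum_jY_j^2=\tfrac14g_n+o_P(1),\qquad\max_j|Y_j|=o_P(1).$$

The log-likelihood ratio is therefore

$$2\sum_j\log(1+Y_j)=2\sum_jY_j-\sum_jY_j^2+o_P(1)=u_n^\top\Delta_n-\tfrac12g_n+o_P(1).$$

This proves Theorem 1 for the chain.

## 6. The estimator

Let $\mathbb H_n$ be the contrast (4), formed with the exact moments of the chain. For $\theta\in\bar\Theta$, write $v=\rho_h^{-1}(\theta-\theta^*)$ and $u=\sqrt n\,v$. A bar denotes the average along the segment from $\theta^*$ to $\theta$. Put $M=\overline{\dot\mu}$ and $Q=\overline{\dot\Sigma}$, so that

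$$\mu_\theta-\mu_*=M[v],\qquad\Sigma_\theta-\Sigma_*=Q[v].$$

By (11), $M$, $Q$ and their first $\theta$-derivatives are $O(1)$. With $\xi_j=x_j-\mu(z_{j-1},\theta^*)$, expanding the square gives

$$\mathbb H_n(\theta)-\mathbb H_n(\theta^*)=\Xi_n(\theta)[u]-\mathcal K_n(\theta),\tag{16}$$

where all coefficients are evaluated at $z_{j-1}$ in

$$
\begin{aligned}
\Xi_n(\theta)[u]&=\frac1{\sqrt n}\sum_j\Big\{\xi_j^\top\Sigma_\theta^{-1}M[u]+\tfrac12\operatorname{tr}\big(\Sigma_\theta^{-1}Q[u]\Sigma_*^{-1}(\xi_j\xi_j^\top-\Sigma_*)\big)\Big\},\\
\mathcal K_n(\theta)&=\frac12\sum_j\Big\{M[v]^\top\Sigma_\theta^{-1}M[v]+\operatorname{tr}(\Sigma_\theta^{-1}\Sigma_*)-d-\log\det(\Sigma_\theta^{-1}\Sigma_*)\Big\}.
\end{aligned}
$$

We regard the linear form $\Xi_n(\theta)$ as a vector. Note that $\Xi_n(\theta^*)=\Delta_n$.

**Step 1: the martingale part.** Write $\Xi_n=n^{-1/2}\sum_j\zeta_j$. Both $\zeta_j(\theta)$ and $\partial_\theta\zeta_j(\theta)$ have conditional mean zero. Fix $p>\max(2,\dim\Theta)$. For some weight,

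$$E_{j-1}\big(|\zeta_j(\theta)|^p+|\partial_\theta\zeta_j(\theta)|^p\big)\le w_h(z_{j-1})\qquad\text{for all }\theta.$$

Multiply $\zeta_j$ by the predictable indicator of $\{\sum_{i\le j}w_h(z_{i-1})\le Ln\}$. By (H3), for large $L$ this changes nothing with probability close to one. Burkholder's and Jensen's inequalities bound the $p$-th moment of the $W^{1,p}(\Theta)$ norm of the truncated field by $CL$. Morrey's embedding then shows that a Hölder norm of $\Xi_n$ on $\bar\Theta$ is $O_P(1)$. Hence

$$\sup_\theta|\Xi_n(\theta)|=O_P(1),\qquad\sup_{|u|\le L}|\Xi_n(\theta^*+r_nu)-\Delta_n|=o_P(1)\quad\text{for each }L.$$

**Step 2: a global lower bound.** We claim that for some $c>0$, with probability tending to one,

$$\mathcal K_n(\theta)\ge c|u|^2\qquad\text{for all }\theta\in\bar\Theta.\tag{17}$$

Let $\varphi:\mathbb R^d\to[0,1]$ be continuous, compactly supported, and equal to $1$ on a large ball. Put $\|f\|_n^2=n^{-1}\sum_j\varphi(z_{j-1})|f(z_{j-1})|^2$.

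Each summand of $\mathcal K_n$ is nonnegative. On the support of $\varphi$ all weights are bounded, and hence so are $\Sigma$ and $\Sigma^{-1}$. Since $t-1-\log t\ge c(t-1)^2$ on compact subsets of $(0,\infty)$,

$$\mathcal K_n(\theta)\ge cn\big(\|M[v]\|_n^2+\|Q[v]\|_n^2\big).\tag{18}$$

The block $v_k$ is a scalar multiple of $\beta_k-\beta_k^*$. So (A3) gives

$$\nu\big(|\overline{\partial_{\beta_k}b_k}\,v_k|^2\big)\ge c_0|v_k|^2,\qquad\nu\big(|\overline{\partial_\sigma V_0}[v_\sigma]|^2\big)\ge c_0|v_\sigma|^2 .$$

The measure $\nu$ has all moments. If the ball is large, inserting $\varphi$ therefore changes the Gram matrices of these quadratic forms by at most $c_0/4$, uniformly in $\theta$. The empirical Gram matrices with weight $\varphi$ converge uniformly in $\theta$, by (H3) and equicontinuity. Thus, with probability tending to one, both inequalities hold for $\|\cdot\|_n^2$, with $c_0/2$ in place of $c_0$.

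Now use (11), the triangular form of $A$, and $S_{00}=V_0$. They give

$$
c|v_\sigma|\le\|Q[v]\|_n+Ch^{1/2}|v|,\qquad
c|v_k|\le\|M[v]\|_n+C\sum_{i<k}|v_i|+Ch^{1/2}|v|.
$$

Induction on $k$ yields $|v|\le C(\|M[v]\|_n+\|Q[v]\|_n)+Ch^{1/2}|v|$. Absorb the last term and apply (18). This proves (17).

**Step 3: local expansion.** Let $|u|\le L$, so that $|\theta-\theta^*|\le C(nh)^{-1/2}$. The matrix $F_j=\Sigma_\theta^{-1/2}(\Sigma_*-\Sigma_\theta)\Sigma_\theta^{-1/2}$ is bounded by $n^{-1/2}w_h(z_{j-1})$. Applying (H3) to $w_h^4$ gives $\max_j|F_j|=o_P(1)$, uniformly in $u$.

For small symmetric $F$, the quantity $\operatorname{tr}F-\log\det(I+F)$ differs from $\frac12\operatorname{tr}F^2$ by at most $C|F|^3$. So (11), (14), Lemma 9 and (H3) give $\mathcal K_n=\frac12u^\top\Gamma u+o_P(1)$, uniformly in $|u|\le L$. With Step 1,

$$\sup_{|u|\le L}\Big|\mathbb H_n(\theta^*+r_nu)-\mathbb H_n(\theta^*)-u^\top\Delta_n+\tfrac12u^\top\Gamma u\Big|=o_P(1).\tag{19}$$

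**Step 4: approximate moments.** Let $\tilde{\mathbb H}_n$ be formed with approximations satisfying

$$|\tilde\mu-\mu|+|\tilde\Sigma-\Sigma|\le\varepsilon_nw_h(z),\qquad n\varepsilon_n\to0.\tag{20}$$

By (H3), $\varepsilon_n\max_jw'_h(z_{j-1})=o_P(1)$ for every weight $w'$. So, with probability tending to one, $\tilde\Sigma\ge\Sigma/2$ at all observed states and all $\theta$. On that event the $j$-th terms of the two contrasts differ by at most $\varepsilon_nw'_h(z_{j-1})(1+|\xi_j|^2+|v|^2)$, for some weight $w'$. Summing gives

$$\sup_\theta\frac{|\tilde{\mathbb H}_n(\theta)-\mathbb H_n(\theta)|}{1+|u|^2}=o_P(1).\tag{21}$$

**Step 5: conclusion.** Let $\hat\theta_n$ maximize $\tilde{\mathbb H}_n$ up to $o_P(1)$, and put $\hat u=r_n^{-1}(\hat\theta_n-\theta^*)$. By (16), Step 1, (17) and (21),

$$-o_P(1)\le O_P(1)|\hat u|-c|\hat u|^2+o_P(1)(1+|\hat u|^2).$$

Thus $\hat u=O_P(1)$. Comparing $\hat u$ with $\Gamma^{-1}\Delta_n$ through (19) and (21) gives

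$$(\hat u-\Gamma^{-1}\Delta_n)^\top\Gamma(\hat u-\Gamma^{-1}\Delta_n)\le o_P(1).$$

This proves Theorem 2 for the chain, for all approximations satisfying (20).

## 7. Verification of the hypotheses

Under $\theta^*$, (A1) and (A2) give $\|Z_t-Z_s\|_p\le C_p|t-s|^{1/2}$ for $|t-s|\le1$. Hence $n^{-1}\sum_jf(Z_{(j-1)h})\to\nu(f)$ in probability for continuous compactly supported $f$. By the moment bounds, this extends to continuous $f$ of polynomial growth.

### Cases (S1) and (S2)

Take $(b^z,B^z)=(b,B)$. Then (H1) follows from (A1).

Under (S1), take $U=1$. We have $x^\top b(x,\theta)+|B(x,\sigma)|^2\le C(1+|x|^2)$. Itô's formula gives non-explosion and bounds on $E|Z_t|^p$, for $t\le1$, that are polynomial in $z$. Under (S2), the same conclusions follow from $\mathcal L_\theta U_\theta^p\le C_pU_\theta^p$. In both cases, the equation and BDG then bound the moments of $\sup_{t\le1}|Z_t|$ polynomially in $z$.

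The exponential bound in (H2) is trivial under (S1). Under (S2), Itô's formula shows that $\exp(e^{-2Kt}U_\theta(Z_t))$ is a supermartingale. Thus $E\exp(e^{-2K}U_\theta(Z_t))\le e^{U(z)}$ for $t\le1$. If $pKe^{2K}h\le1$, two applications of Jensen's inequality give

$$E\,e^{p\int_0^h\kappa(Z_t,\theta)dt}\le\frac1h\int_0^hE\,e^{pKhU_\theta(Z_t)}dt\le e^{pKe^{2K}hU(z)}.$$

This proves (H2). In both cases, for each weight, $\sup_tE_{\theta^*}w_h(Z_t)$ is bounded for small $h$. This proves (H3), and hence both theorems.

### Case (P)

**Local coefficients.** Write $\langle z\rangle=1+|z|$ and $\varrho=(K\langle z\rangle)^{-K}$, with $K\ge2$ to be chosen. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $x_{[0]}=x$ and $x_{[k]}=(x^{k-1},\dots,x^m)$ for $k\ge1$. With $a_k(x)=b_k(z)+\nabla b_k(z)(x-z)$, define

$$
\begin{aligned}
b_k^z(x)&=a_k(x)+\chi\big(|x_{[k]}-z_{[k]}|/\varrho\big)\,\big(b_k(x)-a_k(x)\big),\\
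B^z(x)&=B(z)+\chi\big(|x-z|/\varrho\big)\,\big(B(x)-B(z)\big).
\end{aligned}
$$

These coefficients have the form (1), are $C^3$ in $(x,\theta)$, and agree with $(b,B)$ for $|x-z|\le\varrho$. Taylor's formula gives, for all $x$,

$$|\nabla b^z(x)-\nabla b(z)|+|B^z(x)-B(z)|\le C\varrho\langle z\rangle^C,$$

with $C$ independent of $K$. Since $V_k(z)^{-1}$ has polynomial growth, a large $K$ ensures $V_k^z(x)\ge V_k(z)/4$ for all $x,z,\theta$. The derivative bounds in (H1) follow from (A1), because $1/\varrho$ is polynomial in $z$.

Choose $U(z)=C\langle z\rangle^C$ so that it bounds $|b(z)|$, $|B^z|$, $|\nabla b^z|$ and $\kappa^z$. Gronwall's lemma and BDG give (H2).

**Coupling.** Let $\tau$ be the exit time from the ball of radius $\varrho$ around $z$. The original and local solutions agree until $\tau$. Markov's inequality and BDG give, for every $r\ge1$,

$$\sup_\theta P_{z,\theta}(\tau\le h)\le C_r\langle z\rangle^{C_r}h^r.\tag{22}$$

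Drive the observed chain $(Z_{jh})$ and the local chain $(z_j)$ with the same $Z_0$ and $W$. Take $r=p_0+2$ and $L_n=h^{-1/C_r}$. Considering the first step at which they differ gives

$$P_\theta(\text{the chains differ})\le P_\theta\Big(\max_{j<n}\langle y_j\rangle>L_n\Big)+Cnh^{p_0+1},\tag{23}$$

where $(y_j)$ may be either chain.

By (A2) and (P), for every $\epsilon>0$,

$$P_{\theta^*}\Big(\max_{j<n}\langle Z_{jh}\rangle>h^{-\epsilon}\Big)\le C_\epsilon nh^{p_0}\to0.$$

So under $\theta^*$ the chains coincide with probability tending to one, and $\max_{j<n}hU(z_j)=o_P(1)$. This proves (H3). Sections 5 and 6 therefore apply to the local chain.

**Transfer of LAN.** Let $\theta_n=\theta^*+r_nu_n$. LAN of the local chain and Le Cam's first lemma make its law under $\theta_n$ contiguous to its law under $\theta^*$. By (23) with $y_j=z_j$, the two chains also coincide with probability tending to one under $\theta_n$.

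With respect to a common dominating measure, let $f_0,f_1$ be the densities of the observed chain under $\theta^*,\theta_n$. Let $\tilde f_0,\tilde f_1$ be those of the local chain. We have shown $\|f_i-\tilde f_i\|_{L^1}\to0$ for $i=0,1$. By Markov's inequality under $P^n_{\theta^*}$,

$$\tilde f_0/f_0=1+o_P(1),\qquad(f_1-\tilde f_1)/f_0=o_P(1).$$

Since $\log(\tilde f_1/\tilde f_0)$ is tight, the two log-likelihood ratios differ by $o_P(1)$. This proves Theorem 1.

**Transfer of the estimator.** On $\{\tau>h\}$, the local solution equals the original solution stopped on leaving the unit ball around $z$. Both are $O(1)$. By (22) and Hölder's inequality, their means and covariances differ by $O(h^r)$ for every $r$, also after scaling by $T_h^{-1}$.

Hence the stopped moments used in (4) satisfy (20) with $\varepsilon_n=h^{p_0}$. The approximations allowed in Theorem 2 satisfy it with $\varepsilon_n+h^{p_0}$. Section 6 and the coupling prove Theorem 2. ∎

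## 8. Two consequences

**Efficiency of the Gloter–Yoshida estimators.** Let $m=1$ and $nh^2\to0$, and assume (A1)–(A3) together with the hypotheses of [5]. It is proved there that the one-step and joint estimators satisfy

$$r_n^{-1}(\hat\theta-\theta^*)=\Gamma^{-1}\big(M_n^{(1)},M_n^{(2)},M_n^{(3)}\big)+o_P(1).$$

The terms $M_n^{(2)},M_n^{(3)}$ are the drift components of $n^{-1/2}\sum_j\ell_j^0$. The term $M_n^{(1)}$ is its $\sigma$-component with $N$ replaced by $N+N'$, where $N'=O(h^{1/2})$ belongs to the second Wiener chaos. The cross terms have conditional mean zero, so this replacement costs $O_P(h^{1/2}+\sqrt n\,h)=o_P(1)$. By (15), their expansion equals $\Gamma^{-1}\Delta_n+o_P(1)$. Their estimators are therefore efficient.

**Explicit estimators at every depth.** Suppose (P) holds and the coefficients are smooth, with all derivatives of polynomial growth. Iterating Dynkin's formula for the local equation gives

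$$Ef(Z_h)=\sum_{i=0}^r\frac{h^i}{i!}\,\mathcal L_\theta^if(z)+O(h^{r+1})$$

for $f(x)=x$ and $f(x)=xx^\top$. For $r\ge p_0+2m$, the resulting scaled mean and covariance satisfy (20). So the contrast (4), formed with these explicit polynomials in $h$, gives an efficient estimator for every $m$.

## References

1. B. M. Bibby and M. Sørensen, Martingale estimation functions for discretely observed diffusion processes. *Bernoulli* 1 (1995).
2. S. Cox, M. Hutzenthaler and A. Jentzen, Local Lipschitz continuity in the initial value and strong completeness for nonlinear stochastic differential equations. arXiv:1309.5595.
3. M. Fukasawa and T. Ogihara, Malliavin calculus techniques for local asymptotic mixed normality and their application to degenerate diffusions. arXiv:2005.14599.
4. A. Gloter and E. Gobet, LAMN property for hidden processes: the case of integrated diffusions. *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).
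5. A. Gloter and N. Yoshida, Adaptive and non-adaptive estimation for degenerate diffusion processes. arXiv:2002.10164. The adaptive part appeared in *Electron. J. Stat.* 15 (2021), 1424–1472.
6. A. Gloter and N. Yoshida, Quasi-likelihood analysis for adaptive estimation of a degenerate diffusion process. arXiv:2402.15256.
7. E. Gobet, LAN property for ergodic diffusions with discrete observations. *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002).
8. Y. Iguchi and A. Beskos, Parameter inference for hypo-elliptic diffusions under a weak design condition. arXiv:2312.04444.
9. Y. Iguchi, A. Beskos and M. Graham, Parameter estimation with increased precision for elliptic and hypo-elliptic diffusions. arXiv:2211.16384.
10. Y. Iguchi, A. Beskos and M. Graham, Parameter inference for degenerate diffusion processes. arXiv:2307.16485.
11. P. Jeganathan, On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. *Sankhyā A* 44 (1982), 173–212.
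12. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*. Cambridge University Press, 1990.
13. D. Nguyen, Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.
14. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.
15. T. Ogihara and Y. Uehara, Local asymptotic normality for ergodic jump-diffusion processes via transition density approximation. *Bernoulli* 29 (2023), 2342–2366.
16. P. Pigato, Density estimates and short-time asymptotics for a hypoelliptic diffusion process. arXiv:2004.06541.
17. M. Sørensen, Efficient estimation for ergodic diffusion processes sampled at high frequency. arXiv:2401.04689.
18. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.
19. N. Yoshida, Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. *Ann. Inst. Statist. Math.* 63 (2011).
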